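\documentclass[11pt,reqno]{amsart}
\usepackage[text={6.1in,9in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{setting}{Setting and notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mubar}{\bar\mu}
\newcommand{\epsi}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand*\strong[1]{\textbf{\textit{#1}}}

\begin{document}
\title[Sharp thickness bounds for Milnor invariants]{A short proof of the sharp thickness bounds for Milnor invariants of spherical links}
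\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komendarczyk, Koytcheff and Manin determined how large a Milnor invariant with distinct indices can be for a link of spheres of thickness $\tau$ in $S^m$. Depending on the dimensions, the maximum is polynomial or exponential in $1/\tau$. We give a short proof of their theorem, including sharpness in every case. The polynomial bound comes from counting meridians in a random grid, and the exponential examples come from a formula that iterates a solenoid map. Minimal models, Whitehead products and estimates for primitives of differential forms are not needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A closed submanifold has \strong{thickness} at least $\tau$ if the exponential map embeds its open normal disk bundle of radius $\tau$. A thick link in the unit sphere has limited room in which to be complicated, so one can ask how large its invariants may be.

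For curves in three dimensions this is part of the study of ropelength \cite{BS,CKS}. Freedman and Krushkal \cite{FK} used linking numbers to bound thickness in higher dimensions, and asked for similar estimates in terms of Milnor's invariants \cite{Milnor,Milnor2}. Komendarczyk and Michaelides \cite{KM} obtained them for classical links from Gauss diagram formulas. Komendarczyk, Koytcheff and Manin \cite{KKM} then found the optimal growth rate for spheres of all dimensions. Their proof is the only one we know of in that generality. The purpose of this paper is to give a simpler one.

\subsection{Milnor invariants}
As in \cite{KKM}, we use the definition by Massey products, which is due to Turaev \cite{Turaev} and Porter \cite{Porter}.

\begin{setting}
A link consists of $d\geq2$ disjoint, oriented, smoothly embedded spheres $L_1,\dots,L_d$ in the unit sphere $S^m$, of dimensions $1\leq p_i\leq m-2$. We put $q_i=m-p_i-1$ and always assume
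\begin{equation}\label{eq:dim}
\sum_i p_i=(m-2)(d-1)+1,\qquad\text{that is,}\qquad\sum_i(q_i-1)=m-3.
\end{equation}
If the link has thickness $\tau$, then $N_i$ is the open $\tau$-neighborhood of $L_i$. These tubes are disjoint, so $\tau\leq\pi/2$. We write $T_i$ for the boundary of a much thinner tube about $L_i$. Positive constants $C$ and $c$ depend only on $m$ and $d$, and may change from line to line.

A \strong{word} $I$ is a nonempty sequence of distinct indices, and an \strong{interval} of $I$ is a block of consecutive letters. Set
\[X_I=S^m\setminus\bigcup_{i\in I}L_i,\qquad q_I=1+\sum_{i\in I}(q_i-1)\in[1,m-2].\]
We use real coefficients. By Alexander duality, the cohomology of $X_I$ in degrees $1,\dots,m-2$ is spanned by the classes $u_i$ of degree $q_i$ dual to the $L_i$, $i\in I$. The group $H_{m-1}(X_I)$ is spanned by the $T_i$, $i\in I$, whose sum is zero.
\end{setting}

Write $\bar a=(-1)^{\deg a}a$. A \strong{system} is a family of forms $a_J\in\Omega^{q_J}(X_J)$, indexed by a set of words closed under taking intervals, such that $a_j$ represents $u_j$ and
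\[\dd a_J=b_J,\qquad\text{where}\qquad b_J:=\sum_{J=PQ}\bar a_P\,a_Q .\]
A \strong{defining system} for $I$, $|I|\geq2$, is a system on its proper intervals. The form $b_I$ is then closed, and the \strong{Massey product} of $I$ is the set of all classes $[b_I]\in H^{q_I+1}(X_I)$ obtained in this way. Call $I$ \strong{null} if this set is $\{0\}$, and \strong{admissible} if all its proper subsequences of length at least $2$ are null. The \strong{Milnor invariant} of an admissible word with last letter $i$ is
\[\mubar(I)=\int_{T_i}b_I .\]
Integrals of forms of the wrong degree are zero. The next proposition, proved in \S\ref{S:Massey}, justifies the definition and provides a way to compute.

\begin{prop}\label{P:basic}
Let $I=Ji$ be admissible.
\begin{enumerate}[(a)]
\item\label{unique} The Massey product of $I$ is a single class. It vanishes on $T_j$ unless $j$ is the first or last letter of $I$, and it is zero if and only if $\mubar(I)=0$.
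\item\label{cyclic} Every cyclic rotation of $I$ is admissible, with invariant $\pm\mubar(I)$.
\item\label{period} If a system includes $a_J$, and $a_P$ vanishes near $L_i$ for each proper initial interval $P$ of $J$, then $\mubar(I)=\pm\int_{L_i}a_J$.
\item\label{adapted} There is a system on all subsequences $P$ of $J$ in which $a_P$ vanishes near $L_i$ for $P\neq J$.
\end{enumerate}
\end{prop}

By \ref{unique}, the Massey product is $\pm\mubar(I)$ times the dual of a path from the first component to the last, which is the definition in \cite[\S4.2]{KKM}. It also follows that admissibility just means that the Milnor invariants of all proper subsequences vanish. We call a link admissible if $(1,\dots,d)$ is, and abbreviate $\mubar=\mubar(1,\dots,d)$.

\subsection{Main result and methods}
\begin{thmA}[{\cite[Theorem A]{KKM}}]\label{main}
Consider an admissible link of thickness $\tau$ in $S^m$ satisfying \eqref{eq:dim}.
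\begin{enumerate}[(i)]
\item\label{poly} If some $p_i$ equals $1$, then $|\mubar|\leq C\tau^{-(m+1)(d-1)}$.
\item\label{link} If $d=2$, then $|\mubar|=|\lk(L_1,L_2)|\leq C\tau^{-(m+1)}$.
\item\label{exp} Otherwise, $|\mubar|\leq\exp(C\tau^{-m})$.
\end{enumerate}
These rates are attained for every choice of $m,d,p_1,\dots,p_d$. For all large $n$ there is an admissible link of thickness at least $c/n$ with $|\mubar|=n^{(m+1)(d-1)}$ in cases \ref{poly} and \ref{link}, and with $|\mubar|=2^{n^m}$ in case \ref{exp}.
\end{thmA}

The proof in \cite{KKM} evaluates examples by pairing Whitehead products with homotopy periods from Sullivan's minimal models. Its upper bounds use an integral formula with three recursively defined families of forms, together with several coisoperimetric inequalities. Those inequalities rest on bilipschitz triangulations of thick submanifolds and a quantitative Poincar\'e lemma. We avoid all of these tools, by three main changes.

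First, we choose forms that vanish near the components. The invariant becomes the integral of one form over one sphere, and cyclic symmetry becomes the relation $\sum[T_i]=0$. This is an analogue for forms of Cochran's surface systems \cite{Cochran}.

Second, we prove \ref{poly} in the fundamental group. A random grid supplies meridians that are conjugate to $d-1$ fixed ones by words of length $O(\tau^{-(m+1)})$, and a single matrix inequality finishes the proof. The models here are Milnor's rewriting of Wirtinger generators \cite{Milnor2}, the averaging argument of Federer and Fleming \cite{FF}, and Dwyer's description of Massey products by unipotent representations \cite{Dwyer}. For related uses of such representations and of grids in link theory, see \cite{KN} and \cite{MP}.

Third, the large sphere in the exponential examples is given by the formula \eqref{eq:F}. It is visibly an embedding, and its simplest case also supplies the induction on $d$. The geometric idea, a long chain of nested solid tori coiled into a ball, belongs to \cite[\S2.2]{KKM}. We realize it with a version of Smale's solenoid map \cite{Smale}, and the induction is a form of Bing doubling; compare \cite{Cochran}.

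The remaining parts follow earlier work more closely. The polynomial examples are those of \cite[\S2.1]{KKM}. Part \ref{link} uses the Gauss integral, as in \cite{BS,FK}. Part \ref{exp} uses Cramer's rule, as in \cite{Guth,KKM}, but on a triangulation unrelated to the link.

\subsection{Structure of the paper}
The examples come first, in \S\ref{S:examples}. They use Proposition \ref{P:basic} and Lemma \ref{L:holonomy}, both proved in \S\ref{S:Massey}. The upper bounds are in \S\ref{S:upper}. No result of \cite{KKM} is assumed.

\section{Thick links with large Milnor invariants}\label{S:examples}

To check thickness we use Federer's criterion \cite[Theorem 4.18]{Federer}: a compact submanifold $M$ of Euclidean space has thickness at least $\tau$ if and only if
\[\dist(y-x,T_xM)\leq|y-x|^2/(2\tau)\qquad\text{for all }x,y\in M.\]
The inequality is automatic when $|y-x|\geq2\tau$. Hence a family of links is uniformly thick if, in balls of a fixed radius, its members are congruent to pieces of finitely many fixed smooth links. By Taylor's formula, a bound $\tau\leq1$ survives up to a constant factor under uniformly bilipschitz maps with bounded second derivatives. In particular, we may construct our links in a fixed ball of $\RR^m$ and project them stereographically to $S^m$.

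A \strong{snake} is an ordering of $\{0,\dots,n-1\}^k$ in which consecutive points are at distance $1$. One is obtained by sweeping back and forth, inductively in $k$.

\subsection{Polynomial construction}

\begin{lem}\label{L:cable}
Fix a tubular neighborhood $U$ of a round $p$-sphere in $\RR^m$, $1\leq p\leq m-2$. For each $n$, it contains a $p$-sphere of thickness at least $c/n$ that is homologous in $U$ to $n^{m-p}$ times the core and passes through a fixed point of the core.
\end{lem}
\begin{proof}
Identify $U$ with $S^p\times\RR^{m-p}$ and take the spheres $S^p\times\{v_k/n\}$, where $v_1,v_2,\dots$ is a snake in $\{0,\dots,n-1\}^{m-p}$. In a chart of $S^p$, and after magnifying by $n$, they are the planes $\RR^p\times\{v_k\}$. Join the $k$th plane to the next by a thin tube along the segment $\{((-1)^k,0,\dots,0)\}\times[v_k,v_{k+1}]$. Give the tube a half twist so that orientations match, which is possible because $m-p\geq2$. The segments are at least $1$ apart, and we use congruent tubes for all of them.
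\end{proof}

\begin{thm}
In cases \ref{poly} and \ref{link}, for all large $n$ there is an admissible link of thickness at least $c/n$ with $|\mubar|=n^{(m+1)(d-1)}$.
\end{thm}
\begin{proof}
If $d=2$, then $\mubar=\pm\lk(L_1,L_2)$ by Proposition \ref{P:basic}\ref{period}. Applying Lemma \ref{L:cable} to both components of a Hopf link gives linking number $n^{m-p_1}n^{m-p_2}=n^{m+1}$.

In case \ref{poly}, rotate the indices so that $p_d=1$; the other $p_j$ are then $m-2$. In disjoint balls take $d-1$ copies $(L_j,K_j)$ of the example just built, with $K_j$ the circle. Join each $K_j$ to a base point by a fixed path avoiding the closed tubes that contain the $L_i$. This gives loops $\gamma_j$, and we put
\[\gamma=[\gamma_1,[\gamma_2,\dots[\gamma_{d-2},\gamma_{d-1}]\dots]].\]
After magnifying by $n$, the loop $\gamma$ has bounded length in each unit ball. A bounded displacement therefore turns it into a closed walk in the lattice $\ZZ^m$ that visits each vertex boundedly often. Give each traversal of an edge its own parallel segment, and connect these segments by disjoint arcs near the vertices, using $m\geq3$. Only finitely many patterns of connections occur, so we obtain a uniformly thick circle $L_d$. For large $n$, it is far from the other components and homotopic to $\gamma$ in their complement. Now undo the magnification.

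The forms $a_1,\dots,a_{d-1}$ can be supported in disjoint balls, and then $a_J=0$ for $|J|\geq2$ defines a system. By induction on length, the subsequences omitting $d$ are null. For a subsequence $Jd$, again by induction, Lemma \ref{L:holonomy} expresses $\pm\mubar(Jd)$ as the corner entry of $\rho(\gamma)$. Here $\rho$ takes values in a nilpotent group of class $|J|$, so $\rho(\gamma)=1$ when $|J|<d-1$. Thus the link is admissible. For the full word, $\rho(\gamma_j)=1+n^{m+1}E_{j,j+1}$ up to entries above the first superdiagonal. Hence $\rho(\gamma)=1\pm n^{(m+1)(d-1)}E_{1,d}$.
\end{proof}

\subsection{Exponential construction}
Let $d\geq3$, $R=(2,\dots,d-1)$ and $r=q_R$. By \eqref{eq:dim} we have coordinates
\[(x,y,z)\in\RR^{q_1}\times\RR^r\times\RR^{q_d}=\RR^m.\]
The unit sphere $\Sigma\subset\RR^{q_1}\times\RR^r$ has dimension $p_d$. It contains the once-linked spheres $A=\{y=0\}$ and $B=\{x=0\}$; a $0$-sphere is oriented as a boundary. Fix $\zeta\in\RR^{q_d}$ of length $10$.

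Suppose we are given an integer $\ell\geq1$ and the following smooth data:
\begin{itemize}
\item diffeomorphisms $h_t$ of $\Sigma$, $0\leq t\leq\ell$, with $h_t=\id$ for $t\leq\frac13$ and $h_t=h_\ell$ for $t\geq\ell-\frac13$;
\item a function $f:\Sigma\to[0,\ell]$ equal to $0$ near $B$ and to $\ell$ near $h_\ell^{-1}(A)$.
\end{itemize}
Define
\begin{equation}\label{eq:F}
F:\Sigma\to\RR^m,\qquad F(w)=\bigl(h_{f(w)}(w),\,f(w)\zeta\bigr).
\end{equation}
This is an embedding, since it is the graph of $f$ followed by the embedding $(w,t)\mapsto(h_t(w),t\zeta)$. Consider the disjoint disks
\[D=\{x=0,\ |y|^2+|z|^2\leq4\},\qquad D'=\{y=0,\ |x|^2+|z-\ell\zeta|^2\leq4\}.\]
If $F(w)\in D$, then $f(w)\leq\frac15$, so $h_{f(w)}=\id$ and $w\in B$. The same reasoning applies to $D'$. Thus $F$ misses $\partial D\cup\partial D'$ and meets the disks transversely, with
\begin{equation}\label{eq:preimages}
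F^{-1}(D)=B,\qquad F^{-1}(D')=h_\ell^{-1}(A).
\end{equation}
Put $L_1=\partial D$ and $L_d=F(\Sigma)$. Let $U$ be a tubular neighborhood of $\partial D'$ whose closure misses $D\cup L_d$.

\begin{lem}\label{L:splice}
There are spheres $L_2,\dots,L_{d-1}\subset U$ of dimensions $p_2,\dots,p_{d-1}$, depending only on $U$, such that $(L_1,\dots,L_d)$ is admissible and $\mubar=\pm\lk_\Sigma(h_\ell(B),A)$.
\end{lem}
\begin{proof}
We use induction on $d$. There is an admissible link $(L_2,\dots,L_{d-1},M)$ with invariant $\pm1$ in which $M$ is an unknotted $r$-sphere. For $d=3$, take a Hopf link. For $d>3$, apply the lemma for $d-1$ components with $\ell=1$ and $h_t=\id$; the last component is then a graph over a round sphere, hence unknotted.

Proposition \ref{P:basic}\ref{period},\ref{adapted} gives a system on the subsequences $J$ of $R$ with $\int_Ma_R=\pm1$ and $a_J=0$ near $M$ for $J\neq R$. Since $M$ is unknotted, a diffeomorphism of $S^m$ takes it to a meridian of $\partial D'$ outside $U$ and squeezes the complement of a small neighborhood of $M$ into $U$. We may therefore assume that $L_2,\dots,L_{d-1}$ and the supports of the $a_J$, $J\neq R$, lie in a compact subset of $U$.

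Let $\alpha$ and $\alpha'$ be Thom forms of the open disks $D$ and $D'$ in the complements of their boundaries. They represent the Alexander duals of those boundaries. Choose their supports thin, so that the support of $\alpha$ misses $U$ and the support of $\alpha'$. Near $S^m\setminus U$, the form $a_R$ is closed and has the same period on $M$ as $\pm\alpha'$. After adding an exact form, we have $a_R=\pm\alpha'$ outside $U$. In particular $\alpha\,a_J=0$ for every $J$.

By \eqref{eq:preimages}, $F^*\alpha$ and $F^*\alpha'$ are Thom forms of $B$ and $h_\ell^{-1}(A)$, so they are exact. Choose $\beta$, supported close to $L_d$, with $\dd\beta=\alpha$ near $L_d$, and set
\[a_1=\alpha-\dd\beta,\qquad a_{1J}=\bar\beta\,a_J.\]
Then $\dd a_{1J}=-\overline{\dd\beta}\,a_J+\beta\,b_J=b_{1J}$, so we have a system on all subsequences of $1R$. All its forms except $a_R$ and $a_{1R}$ vanish near $L_d$.

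Now apply Proposition \ref{P:basic}\ref{unique},\ref{period} to subsequences in order of length. Those omitting $d$ are null, and the others have $\mubar(Jd)=\pm\int_{L_d}a_J$. This is zero for $J\neq1R$; for $J=R$ the reason is that $F^*\alpha'$ is exact. So the link is admissible, and
\[\mubar=\pm\int_\Sigma F^*\beta\wedge F^*\alpha'=\pm\lk_\Sigma\bigl(B,h_\ell^{-1}(A)\bigr).\qedhere\]
\end{proof}

\begin{thm}
In case \ref{exp}, for all $n\geq2$ there is an admissible link of thickness at least $c/n$ with $|\mubar|=2^{n^m}$.
\end{thm}
\begin{proof}
No $p_i$ is $1$, so by \eqref{eq:dim} at least two of the $q_i$ exceed $1$. Since $d\geq3$, we can rotate the indices so that one of these two is first and the other is not last. Then $q_1,r\geq2$.

\emph{The solenoid map.} Write $\RR^{q_1}=\CC\times\RR^{q_1-2}$ and $y=(\eta,y')\in\CC\times\RR^{r-2}$. Let $[v]=v/|v|$, and define
\[g_s:B\to\Sigma,\qquad g_s(\eta,y')=\bigl[(\eta,0),(s\eta^2,y')\bigr],\qquad0\leq s\leq1.\]
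These are embeddings, because $(\eta,y')$ is recovered by projecting and normalizing, and $g_0$ extends to a rotation. By isotopy extension, $g_1$ extends to a diffeomorphism $g$ of $\Sigma$ isotopic to the identity. The sphere $g(B)$ misses $A$ and is homologous to $2B$ in $\Sigma\setminus A$. Choose a solid torus $V=\{|x|\leq\lambda\}\subset\Sigma$, $\lambda<1$, containing $g(B)$ in its interior. For small $\epsi>0$, the diffeomorphism $h(x,y)=g([\epsi x,y])$ sends $V$ into its interior and multiplies $H_{r-1}(V)$ by $2$. Hence $\lk_\Sigma(h^\ell(B),A)=\pm2^\ell$.

\emph{The link.} Take an isotopy $h_t$, $0\leq t\leq1$, from $\id$ to $h$, stationary on the first and last thirds, and extend it by $h_{k+t}=h_t\circ h^k$. Take a smooth $\chi:\Sigma\to[0,1]$ equal to $0$ on $V$ and to $1$ outside $h^{-1}(V)$, and put
\[f=\sum_{k=0}^{\ell-1}\chi\circ h^k .\]
Then $f=0$ on $V$ and $f=\ell$ outside $h^{-\ell}(V)$. Lemma \ref{L:splice} gives an admissible link with $|\mubar|=2^\ell$.

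Let $W=h^{-1}(V)\setminus V$. If $h^k(w)\in W$ with $0\leq k<\ell$, then $f(w)=k+\chi(h^k(w))$, and so $F(w)=F(h^k(w))+k\zeta$. Consequently
\[L_d=V\ \cup\ \bigcup_{k=0}^{\ell-1}\bigl(F(W)+k\zeta\bigr)\ \cup\ \bigl((\Sigma\setminus V)+\ell\zeta\bigr),\]
where $F|_W$ does not depend on $\ell$. Use translates of the same $U$ and $L_2,\dots,L_{d-1}$ for all $\ell\geq2$. In any unit ball, the link is then a translate of part of the link for $\ell=2$. So these links are uniformly thick. For thin $U$ they lie within distance $3$ of the segment $[0,\ell\zeta]$.

\emph{Coiling.} Let $\ell=n^m$. Join the points of a snake in $\{0,\dots,n-1\}^m$ by segments, round all corners in the same way, and dilate by a large constant. We get a unit speed arc $\gamma$ in a ball of radius $Cn$, with length at least $10\ell+10$, bounded derivatives up to order three, and an embedded normal tube of radius $10$. Let $\nu_i$ be a parallel orthonormal frame of its normal bundle. The map $(t,v)\mapsto\gamma(t)+\sum v_i\nu_i(t)$ embeds a cylinder of radius $5$ containing our link. It is locally uniformly bilipschitz, with bounded second derivatives. The image is thus a uniformly thick link of the same type in a ball of radius $Cn$. Shrink it by the factor $n$.
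\end{proof}

\section{Milnor invariants and Massey products}\label{S:Massey}

\subsection{Uniqueness}
If $I$ is admissible, a system on some of its proper subsequences extends to all of them: choose the missing forms, shortest first. In particular, defining systems exist. The next argument is the usual one for changing a defining system; compare \cite{Kraines,Porter}.

\begin{lem}\label{L:unique}
For admissible $I$, the class $[b_I]$ is independent of the defining system.
\end{lem}
\begin{proof}
If $J$ is a shortest interval on which two defining systems differ, they differ there by a closed form $\omega$. It suffices to show that we can add $\omega$ to $a_J$ without changing $[b_I]$, if we also adjust the forms on longer intervals; we can then repeat. We may assume that either $\omega=\dd\beta$, or $\omega=\lambda a_j$ with $\lambda\in\RR$, $j\in J$ and $|J|\geq2$.

For each interval $PJQ$ of $I$, where $P$ and $Q$ may be empty, we define a form $\omega_{P,Q}$ on $X_{PJQ}$, with $\omega_{\emptyset,\emptyset}=\omega$. If $\omega=\lambda a_j$, extend the system to all proper subsequences and put $\omega_{P,Q}=\lambda a_{PjQ}$. If $\omega=\dd\beta$, put
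\[\omega_{P,\emptyset}=a_P\beta,\qquad\omega_{\emptyset,Q}=-\bar\beta a_Q,\qquad\omega_{P,Q}=0\qquad(P,Q\neq\emptyset).\]
In both cases
\[\dd\omega_{P,Q}=\sum_{P=P'P'',\ P'\neq\emptyset}\bar a_{P'}\,\omega_{P'',Q}+\sum_{Q=Q'Q'',\ Q''\neq\emptyset}\bar\omega_{P,Q'}\,a_{Q''}.\]
So adding $\omega_{P,Q}$ to $a_{PJQ}$ for all proper intervals $PJQ$ gives a defining system. The identity for $PJQ=I$ says that $b_I$ changes by an exact form.
\end{proof}

\begin{rmk}\label{R:models}
This proof does not use commutativity. It applies to any family of differential graded algebras with restriction maps and the cohomology of the $X_J$. A quasi-isomorphism between two such families carries defining systems to defining systems. By induction on length and Lemma \ref{L:unique}, the two families have the same admissible words and the same Massey products for them. Forms and singular cochains are connected by natural quasi-isomorphisms of algebras, by the multiplicative de Rham theorem \cite[\S\S10--11]{FHT}. We may therefore compute with singular cochains, and delete tubes in place of the components.
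\end{rmk}

\subsection{Properties of Milnor invariants}

\begin{lem}\label{L:period}
Let $Ji$ be admissible. Suppose a system on the intervals of $J$ has $a_P=0$ near $L_i$ for each proper initial interval $P$. Then $\mubar(Ji)=\pm\int_{L_i}a_J$. If this is zero, $a_J$ can be made to vanish near $L_i$ by subtracting an exact form supported in $N_i$.
\end{lem}
\begin{proof}
Extend to a defining system for $Ji$. Near $L_i$ we have $\dd a_J=0$ and $b_{Ji}=\bar a_Ja_i$. There $a_J$ is cohomologous to the pullback of $a_J|_{L_i}$, and $a_i$ has integral $\pm1$ on each fiber of $T_i\to L_i$. This gives the formula. If the integral vanishes, then $a_J$ is exact near $L_i$, since $L_i$ is a sphere and $q_J>0$. Cut off a primitive and subtract its differential.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:basic}]
The lemmas give uniqueness and \ref{period}. For the rest we use induction on $k=|I|$. Call a word \emph{cyclic} if it is a rotation of a subsequence of $I$. By induction, cyclic words of length $2,\dots,k-1$ are null, so all cyclic words are admissible. Choose a system on the cyclic words $P$ of length less than $k$, shortest first. Applying Lemma \ref{L:period} at each step, we arrange that
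\[a_P=0\text{ near }L_j\quad\text{whenever $Pj$ is cyclic and }|Pj|<k.\]
This proves \ref{adapted}.

Now let $I=PQ$. If $j\in Q$, then $Pj$ is cyclic, and if $j\in P$, then $Qj$ is cyclic. So the term $\bar a_Pa_Q$ of $b_I$ vanishes near $L_j$ unless $P$ or $Q$ is the single letter $j$. Hence $\int_{T_j}b_I=0$ for every interior letter $j$. For the first letter, write $I=jQ$. Near $L_j$ we have $b_I=\bar a_ja_Q=\pm b_{Qj}$, so $\int_{T_j}b_I=\pm\mubar(Qj)$. Since the $T_j$ sum to zero in homology, $\mubar(Qj)=\pm\mubar(I)$. This proves \ref{cyclic}.

Finally, suppose $\mubar(I)=0$. If $b_I$ has degree $m-1$, we have just shown that all its periods vanish. Otherwise its degree is less than $m-1$ and greater than every $q_j$, $j\in I$, and $X_I$ has no cohomology in that degree. This completes \ref{unique}.
\end{proof}

\subsection{Links with a circle component}
Let $\UT_d$ be the group of real unipotent upper triangular $d\times d$ matrices, and let $E_{i,j}$ be the matrix units.

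\begin{lem}\label{L:holonomy}
Consider an admissible link with $p_d=1$, and let $X=X_{1\dots d-1}$. For any positively oriented meridians $g_j\in\pi_1(X)$ of the $L_j$, $j<d$, there is a homomorphism $\rho:\pi_1(X)\to\UT_d$ with
\[\rho(g_j)=1+E_{j,j+1},\qquad\rho(L_d)=1\pm\mubar\,E_{1,d}.\]
\end{lem}
The last matrix is central, so the basing of $L_d$ does not matter.
\begin{proof}
A system on the intervals of $(1,\dots,d-1)$ consists of $1$-forms, and $\theta=\sum_{i\leq j}a_{i\dots j}E_{i,j+1}$ satisfies $\dd\theta+\theta\wedge\theta=0$. Let $\rho$ be the holonomy of this flat connection: $\rho(\gamma)=G(1)$, where $G'=G\,\theta(\gamma')$ and $G(0)=1$. For $J=(i,\dots,j)$, the $(i,j+1)$ entry of $\rho(\gamma)$ is
\[\rho_J(\gamma)=\int_\gamma a_J+\text{iterated integrals of forms on proper intervals of }J.\]
It depends only on the class of $\gamma$ in $\pi_1(X_J)$. Hence $\rho_J(g_k)=0$ for $k\notin J$.

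Choose the forms shortest first, using Lemma \ref{L:period} to make all but $a_{1\dots d-1}$ vanish near $L_d$. Immediately after choosing $a_J$ with $|J|\geq2$, subtract $\sum_{k\in J}\rho_J(g_k)a_k$ from it. This leaves $a_J$ unchanged near $L_d$ and makes every $\rho_J(g_k)$ zero, so $\rho(g_j)=1+E_{j,j+1}$. Along $L_d$, only the corner entry of $\theta$ survives, and its integral is $\pm\mubar$ by Lemma \ref{L:period}.
\end{proof}

\section{Upper bounds on Milnor invariants}\label{S:upper}

We need one consequence of thickness. The principal curvatures $\kappa$ of $L_i$ satisfy $|\kappa|\leq\cot\tau$. At distance $s\leq\tau/2$, the Jacobian $(\sin s/s)^{q_i}\prod(\cos s-\kappa\sin s)$ of the normal exponential map is therefore at least $c$. If $\pi:N_i\to L_i$ is the projection, it follows that
\begin{equation}\label{eq:tube}
\int_{L_i}\psi\leq C\tau^{-(q_i+1)}\int_{N_i}\psi\circ\pi\qquad\text{for every function }\psi\geq0.
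\end{equation}

\subsection{The linking number}
\begin{proof}[Proof of Theorem \ref{main}\ref{link}]
Inversion about a point $o\in S^m$ off the link maps $S^m\setminus\{o\}$ to a hyperplane and divides each distance $|x-y|$ by $|x-o||y-o|$. Since $p_1+p_2=m-1$, the Gauss integral in that hyperplane gives
\[|\lk(L_1,L_2)|\leq C\int_{L_1}\int_{L_2}|x-y|^{1-m}\left(\frac{|y-o|}{|x-o|}\right)^{p_1-p_2}dy\,dx.\]
The last factor has bounded mean over $o\in S^m$, because $|p_1-p_2|<m$, so we may drop it. The components are at least $2\tau$ apart, so $|x-y|\leq C|\pi x-\pi y|$ for $x\in N_1$ and $y\in N_2$. Two applications of \eqref{eq:tube} give
\[|\lk(L_1,L_2)|\leq C\tau^{-(q_1+q_2+2)}\int_{S^m}\int_{S^m}|x-y|^{1-m}\,dy\,dx\leq C\tau^{-(m+1)}.\qedhere\]
\end{proof}

\subsection{The polynomial bound}
By Proposition \ref{P:basic}\ref{cyclic}, we may assume that $p_d=1$. Then $K=L_1\cup\dots\cup L_{d-1}$ has codimension two. Put $X=S^m\setminus K$.

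\begin{lem}\label{L:words}
There are a finite set $S\subset\pi_1(X)$, positively oriented meridians $g_j$ of the $L_j$, $j<d$, and a number $1\leq\Lambda\leq C\tau^{-(m+1)}$ with the following properties. Call an element \emph{short} if it is a product of at most $\Lambda$ elements of $S\cup S^{-1}$.
\begin{enumerate}[(a)]
\item\label{conj} Every element of $S$ equals $wg_jw^{-1}$ for some $j$ and some short $w$.
\item\label{power} Some nonzero power of $L_d$ is conjugate to a short element.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a smooth map $\phi:[0,1]^m\to S^m$ that sends the boundary to a point $o$ and the interior diffeomorphically onto $S^m\setminus\{o\}$. Divide the cube into $n^m$ equal cubes, with $n\leq C/\tau$ large enough that their images have diameter less than $\tau$. The image of the $2$-skeleton has area at most $Cn^{m-2}$, and $\vol K\leq C\tau^{-2}$ by \eqref{eq:tube}.

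Poincar\'e's formula \cite{Howard} says that for submanifolds $Y,Z\subset S^m$ of complementary dimensions, the mean of $\#(gY\cap Z)$ over $g\in SO(m+1)$ is a dimensional constant times $\vol Y\vol Z$. So after composing $\phi$ with a rotation, we may assume that the link misses $o$, that $K$ misses the edges, and that $K$ meets the squares transversely in a total of $k\leq C\tau^{-m}$ points. Put $\Lambda=nk+1$.

We draw paths in the cube and map them to $S^m$ by $\phi$, with $o$ as base point. Let $Z_i$ be the union of the closed small cubes that meet $\phi^{-1}(L_i)$. It is connected, and $\phi(Z_i)\subset N_i$. For a vertex $v$, let $t_v$ be the vertical edge path from the top face down to $v$. An edge path $\gamma$ from $v$ to $v'$ then determines $\hat\gamma=t_v\gamma t_{v'}^{-1}\in\pi_1(X)$. For each vertex $v$ of $Z_j$, $j<d$, let $\lambda_v$ be the positively oriented normal circle about $L_j$ through $\phi(v)$. Let $S$ consist of the meridians $s_v=t_v\lambda_vt_v^{-1}$.

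We claim that $\hat\gamma$ is short whenever $\gamma$ repeats no edge. If an edge $e$ is vertical or lies in the top face, then $\hat e=1$. Otherwise let $v$ be its initial vertex, $\sigma$ the square directly above it, and $e'$ the top edge of $\sigma$. Then
\[\hat e=\bigl(t_v\,\partial\sigma\,t_v^{-1}\bigr)\,\hat e'.\]
If $\sigma$ misses $K$, the first factor is trivial. If $\sigma$ meets $L_j$, it maps into the disk bundle $N_j$. The kernel of $\pi_1(N_j\setminus L_j)\to\pi_1(N_j)$ is generated by the normal circle, so the first factor is $s_v^{\pm\sigma\cdot L_j}$, where $\sigma\cdot L_j$ is the intersection number. Continuing upward, we write $\hat e$ with at most one letter for each point of $K$ in the column of squares above $e$. Each square lies above at most $n$ edges. The words for all the edges thus have total length at most $nk$, which proves the claim.

Fix a vertex $v_j$ of $Z_j$ and put $g_j=s_{v_j}$. Any vertex $v$ of $Z_j$ is joined to $v_j$ by a simple edge path $\gamma$ in $Z_j$. Sliding the normal circle along $\gamma$ gives $s_v=\hat\gamma g_j\hat\gamma^{-1}$. This proves \ref{conj}.

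The circle $\phi^{-1}(L_d)$ is homologous in $Z_d$ to a sum of simple edge cycles. One of them has nonzero degree in $N_d\simeq S^1$, and so is freely homotopic in $N_d\subset X$ to a nonzero power of $L_d$. This proves \ref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\ref{poly}]
Apply Lemma \ref{L:holonomy} to the meridians $g_j$ just found. For $t\geq0$, let $\rho_t$ be the homomorphism obtained by multiplying the $(i,j)$ entry of $\rho$ by $t^{j-i}$ for all $i<j$. Using the operator norm, put
\[\delta(t)=\max_{s\in S\cup S^{-1}}\|\rho_t(s)-1\|.\]
A short element $w$ has $\|\rho_t(w^{\pm1})\|\leq\exp(\Lambda\delta(t))$. Also $\rho_t(g_j^{\pm1})=1\pm tE_{j,j+1}$. So Lemma \ref{L:words}\ref{conj} gives
\[\delta(t)\leq t\exp\bigl(2\Lambda\delta(t)\bigr).\]
For $t\leq1/(6\Lambda)$, this excludes the value $\delta(t)=1/(2\Lambda)$. Since $\delta$ is continuous and $\delta(0)=0$, we have $\delta(t)<1/(2\Lambda)$ at $t=1/(6\Lambda)$. At this $t$, every short element has $\|\rho_t(w)\|<2$. By Lemma \ref{L:words}\ref{power}, one of them has corner entry $\nu\mubar\,t^{d-1}$ for a nonzero integer $\nu$. Therefore
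\[|\mubar|\leq2(6\Lambda)^{d-1}\leq C\tau^{-(m+1)(d-1)}.\qedhere\]
\end{proof}

\subsection{The exponential bound}
\begin{proof}[Proof of Theorem \ref{main}\ref{exp}]
Let $I=(1,\dots,d)$ and $\epsi=\tau/(d+1)$. Triangulate $S^m$ by $\nu\leq C\tau^{-m}$ simplices of diameter less than $\epsi$, for instance by subdividing the boundary of a cube and projecting radially. Order the vertices. For a singular cochain $a$ on a subcomplex $Y$, let $\|a\|$ be its largest absolute value on a simplex of the triangulation of $Y$. This seminorm is submultiplicative under cup products.

Each row of a simplicial coboundary matrix has at most $m+1$ nonzero entries, all $\pm1$. Its minors are thus integers of absolute value at most $(m+1)^\nu$. Put $H=\nu(m+1)^\nu$. Every simplicial cocycle extends to a singular one, so Cramer's rule gives two facts about any subcomplex:
\begin{enumerate}[(1)]
\item its cohomology is spanned by integral classes represented by cocycles with $\|a\|\leq H$;
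\item every exact cochain $b$ has a primitive with $\|a\|\leq H\|b\|$.
\end{enumerate}

Let $X_J(s)$ be the set of points at distance more than $s$ from every $L_j$, $j\in J$. For $s<\tau$, its inclusion in $X_J$ is a homotopy equivalence. Let $Y_J$ be the union of the closed simplices contained in $X_J(|J|\epsi)$, so that
\[X_J\bigl((|J|+1)\epsi\bigr)\subset Y_J\subset X_J\bigl(|J|\epsi\bigr).\]
We choose cochains $a_J$ on $Y_J$ for the proper intervals of $I$, shortest first.

The class $u_j$ on $X_j(2\epsi)$ extends to $Y_j$. So one of the cocycles in (1) restricts to a nonzero integer multiple of $u_j$. Dividing by that integer gives $a_j$ with $\|a_j\|\leq H$. For $|J|\geq2$, the cochains already chosen restrict to a defining system for $J$ on the spaces $X_P(|J|\epsi)$. By Remark \ref{R:models} and admissibility, $b_J$ is exact on $X_J(|J|\epsi)$, and hence on $Y_J$. Choose its primitive $a_J$ by (2). By induction $\|a_J\|\leq CH^{2|J|-1}$. In the same way, $b_I$ represents the Massey product of $I$ on $X_I(d\epsi)$, and $\|b_I\|\leq CH^{2d-2}$ on $Y_I$.

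Finally, let $z$ be the boundary of the sum of the oriented $m$-simplices at distance at most $d\epsi$ from $L_d$. That sum lies in $N_d$ and covers a neighborhood of $L_d$ once, so $z$ is homologous to $T_d$ in $X_I$. Each face of $z$ also belongs to a simplex outside the sum, so $z$ lies in $Y_I$. Its coefficients are $0$ or $\pm1$. Hence
\[|\mubar|=|b_I(z)|\leq C\nu H^{2d-2}\leq\exp(C\tau^{-m}).\qedhere\]
\end{proof}

\end{document}
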